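\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\HH}{{\mathbb H}^3}
\newcommand{\I}{\mathbf{1}}
\newcommand{\SL}{{\mathrm{SL}_2(\C)}}
\newcommand{\PSL}{{\mathrm{PSL}_2(\C)}}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\Ad}{\mathop{\mathrm{Ad}}\nolimits}
\newcommand{\hPhi}{\widehat{\Phi}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}

\begin{document}

\title[On the growth of the characters of cyclic branched covers]
{On the growth of the number of $\SL$-characters of the cyclic branched covers of a knot}
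\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be a hyperbolic knot in an integral homology $3$--sphere, and write $B_n$ for its $n$--fold cyclic branched cover. We prove that there is a universal constant $\varepsilon>0$ with the following property. If the complement of $K$ has a null--homologous closed geodesic shorter than $\varepsilon$, then the number of infinitesimally rigid irreducible $\SL$-characters of $B_n$ grows exponentially in $n$, although only $O(n)$ of them come from the knot group. The hypothesis holds for all but finitely many hyperbolic knots in $S^3$ of bounded genus and volume. In particular it holds for all but finitely many hyperbolic alternating knots of each genus, and for infinitely many knots whose covers $B_n$ are all homology spheres. The characters are built from a nondegenerate homoclinic orbit of the holonomy, which we obtain from cone--manifolds of angle $6\pi$.
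\end{abstract}

\maketitle

\section{Introduction}
The aim of this paper is to estimate how many $\SL$-characters the $n$--fold cyclic branched cover $B_n$ of a knot $K$ has when $n$ is large, and how many of them are visible from the knot group.

In rank one the answer is classical. Fox's formula counts the homomorphisms $\pi_1(B_n)\to\C^*$ in terms of the Alexander polynomial $\Delta_K$. R.~Riley \cite{Riley} and F.~Gonz\'alez-Acu\~na and H.~Short \cite{GS} deduced that this number, when it is finite, grows like the $n$th power of the Mahler measure of $\Delta_K$. For a finite target group, D.~Silver and S.~Williams \cite{SW} identified the representations of $\pi_1(B_n)$ with the points of period $n$ of a shift of finite type.

Motivated by Fox's formula, F.~Nagasato and Y.~Yamaguchi \cite{NY} took up the case of $\SL$. They defined a map $\hPhi$ from certain slices of the character variety of the knot exterior to the character variety $X(B_n)$, and showed that its image consists of the characters fixed by the covering transformations. For $n=2$ they proved that $\hPhi$ is onto for two--bridge knots and for pretzel knots of type $(p,q,r)$. This leaves the question of how much of $X(B_n)$ lies outside the image.

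For a fibered knot this is a question about periodic points of the monodromy on the character variety of the fiber. In genus one the dynamics takes place on cubic surfaces and is well understood, see S.~Cantat \cite{Cantat}. In higher genus the holonomy is known to be a hyperbolic fixed point, by M.~Kapovich \cite{Kapovich} for closed fibers and by L.~B\'enard, J.~Dubois, M.~Heusener and J.~Porti \cite{BDHP} in general. This is a local statement, which by itself produces no further periodic points. For a knot that is not fibered there is only a correspondence, and no map to iterate.

Our main result, Theorem~\ref{thm:main}, makes no assumption on the genus, on fiberedness or on $\Delta_K$. It says that \emph{there is a universal $\varepsilon>0$ such that, if the complement of a hyperbolic knot contains a null--homologous closed geodesic of length less than $\varepsilon$, then the number of infinitesimally rigid irreducible characters of $B_n$ grows exponentially in $n$}. At most linearly many of them lie in the image of $\hPhi$. We will see that the hypothesis fails for only finitely many hyperbolic knots in $S^3$ of bounded genus and volume (Corollary~\ref{cor:finite}), and for only a universally bounded number of knots in any family obtained by twisting a hyperbolic link of linking number zero (Corollary~\ref{cor:twist}). We expect exponential growth for every hyperbolic knot, but we do not prove this, and we do not compute $\varepsilon$.

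The idea is as follows. The geodesic has $n$ lifts to the cover. If the cone angle around a lift is raised from $2\pi$ to $6\pi$, the holonomy of its meridian becomes trivial again, and a new representation appears. We would like to do this along an arbitrary sparse set of lifts. The deformation theory of C.~Hodgson and S.~Kerckhoff \cite{HK} allows large cone angles, which K.~Bromberg \cite{Bromberg} and J.~Brock and Bromberg \cite{BB} used in their work on the density conjecture. However, it requires the \emph{total} length of the singular locus to be small, and so it yields only polynomially many characters. We therefore deform along a single lift and let the degree of the cover tend to infinity. The limit is a homoclinic orbit of the holonomy, and copies of it can be strung together as in the Birkhoff--Smale theorem, provided that it is nondegenerate. Local rigidity does not pass to limits in general, and the main step of the paper, Proposition~\ref{prop:nondegenerate}, is an argument of Hurwitz type which shows that it does here.

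\subsection*{Organization}
Section~\ref{sec:prelim} fixes notation and states the results that we quote. Section~\ref{sec:Lin} gives a Lin presentation adapted to the geodesic. In Section~\ref{sec:equations} we turn it into equations for the characters of cyclic covers. In Section~\ref{sec:homoclinic} we construct the homoclinic orbit and prove that it is nondegenerate. Section~\ref{sec:main} contains the main theorem, and the last section its applications.

\section{Preliminaries}\label{sec:prelim}
\subsection{General notations}
Throughout, $K$ is a hyperbolic knot in an integral homology sphere $\Sigma$, with exterior $E_K$, meridian $\mu$ and preferred longitude $\lambda$. We write $C_n$ for the $n$--fold cyclic cover of $E_K$, where $1\le n\le\infty$, and $M_n$ for its interior with the complete hyperbolic metric. The meridian of $C_n$ is $\mu_n=\mu^n$, so that $\pi_1(B_n)=\pi_1(C_n)/\langle\!\langle\mu_n\rangle\!\rangle$. A generator of the covering group is denoted by $\tau$. We fix a lift $\rho_0\colon\pi_1(E_K)\to\SL$ of the holonomy. It satisfies $\tr\rho_0(\lambda)=-2$ (see \cite[Section 1]{BDHP}). Closed geodesics are assumed to be primitive. This is harmless, because a root of a null--homologous element of $\pi_1(E_K)$ is null--homologous.

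\subsection{Review on the $\SL$-character variety}
We write $X(M)$ for the $\SL$-character variety of $\pi_1(M)$. At an irreducible representation $\rho$, the first order deformations modulo conjugation form the space $H^1(M;\Ad\rho)$. We call an irreducible character \emph{rigid} if this space vanishes. It is then an isolated reduced point of $X(M)$. For a free group of rank $k$, the irreducible characters form a complex manifold of dimension $3k-3$, over which representatives can locally be chosen holomorphically.

We need two facts about the holonomy. The first is \cite[Theorem 2.3]{BDHP}. The second combines the same theorem with Thurston's local parametrization of $X(E_K)$, for which see \cite[Appendix B]{BP}.

\begin{theorem}\label{thm:vanishing}
For $s\in\C$ with $|s|=1$, let $\C_s$ be the rank one local system on $E_K$ on which $\mu$ acts by $s$.
\begin{enumerate}
\item If $s\ne1$, then $H^1(E_K;\Ad\rho_0\otimes\C_s)=0$.
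\item The space $H^1(E_K;\Ad\rho_0)$ is one--dimensional, and the derivative of $\tr\lambda$ does not vanish on it.
\end{enumerate}
\end{theorem}

The map $\hPhi$ of \cite[Section 5]{NY} is defined on the slices $\{\tr\mu=2\cos(k\pi/n)\}$ of $X(E_K)$, $0<k<n$, and on two copies of $X(\Sigma)$. It is given by restriction to $\pi_1(C_n)$ followed by a correction of signs. It is continuous, and its image is the fixed point set $X(B_n)^\tau$.

\begin{lemma}\label{lem:upper}
There is a constant $b$, depending on $K$, such that $X(B_n)$ has at most $b^n$ connected components and $X(B_n)^\tau$ has at most $bn$.
\end{lemma}
\begin{proof}
The group $\pi_1(B_n)$ has a presentation with $O(n)$ generators and $O(n)$ relators of bounded length \cite[Section 3.3]{NY}. B\'ezout's inequality gives the first bound. It also bounds the number of components of a slice independently of the value of the trace. The domain of $\hPhi$ therefore has $O(n)$ components.
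\end{proof}

\subsection{Review on cone deformations}
Let $Y$ be an orientable complete hyperbolic $3$--manifold of finite volume with at most one cusp. Let $\gamma\subset Y$ be a short closed geodesic of length $\ell$, with Margulis tube $\mathbb T$ and meridian $m$. Put $T=\partial\mathbb T$ and $W=Y\setminus\gamma$. We consider hyperbolic structures on $W$ which have a Dehn surgery singularity along $\gamma$ and are complete at the cusp of $Y$. Such a structure has an $\R$-linear complex length function $\cL\colon H_1(T;\R)\to\C$. Its \emph{coefficient} is the class $e$ with $\cL(e)=2\pi i$. The coefficient $(2\pi/\theta)m$ corresponds to a cone--manifold of angle $\theta$. Let
\[
\cD=\{e\in H_1(T;\R)\mid \mathrm{length}_T(e)>20\sqrt{\mathrm{area}(T)}\}.
\]

\begin{theorem}[Hodgson--Kerckhoff \cite{HK}, Brock--Bromberg \cite{BB}]\label{thm:cone}
There is a universal $\varepsilon>0$ such that the following hold whenever $\ell<\varepsilon$.
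\begin{enumerate}
\item The set $\cD$ contains $(2\pi/\theta)m$ for $2\pi\le\theta\le6\pi$. There is a continuous family of structures $W(e)$, $e\in\cD$, such that $W(e)$ has coefficient $e$ and $W(m)$ is the given structure on $Y\setminus\gamma$. We write $Y(\theta)$ for the cone--manifold of angle $\theta$ in this family.
\item At the holonomy of $W(e)$, a class in $H^1(W;\Ad)$ is zero if it preserves to first order both $\cL(e)$ and the traces on the cusp. The nearby $\PSL$-characters which are parabolic on the cusp form a smooth complex curve, on which the coefficient is a local homeomorphism.
\item For $2\pi\le\theta\le6\pi$, the singular locus of $Y(\theta)$ has length at least $\theta\ell/3\pi$.
\item For the same $\theta$, there is a $3/2$--bi-Lipschitz diffeomorphism, preserving marking and orientation, from $Y\setminus\mathbb T$ onto the complement of a tube about the singular locus of $Y(\theta)$.
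\end{enumerate}
\end{theorem}

We indicate where each statement is found. The drilling theorem \cite[Theorems 1.3 and 6.2]{BB} maps $T$ to a cusp torus of the complete structure on $W$ by a $3/2$--bi-Lipschitz map. Hence every $e\in\cD$ has normalized length $\hat L(e)>7.5832$ on that torus. The proof of \cite[Theorem 1.2]{HK} reaches each such coefficient by a radial deformation of the complete structure, along which the tube radius is at least $\mathrm{arctanh}(1/\sqrt3)$. Under this condition (2) is the local rigidity theorem \cite[Theorem 1.4]{HK} in its infinitesimal form, the cusp being a boundary component of infinite tube radius. Radial lifts under a local homeomorphism depend continuously on their end points, and $W(m)$ is identified by Mostow--Prasad rigidity. This gives (1). By the bounds in \cite[Section 5]{HK}, the singular length of $Y(\theta)$ is $(1+o(1))\theta/\hat L(m)^2$, uniformly as $\ell\to0$, which gives (3). Finally (4) is \cite[Theorem 6.2]{BB} applied to $Y(6\pi)$.

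From now on $\varepsilon$ is this constant. Until the end of Section~\ref{sec:main}, $\gamma$ denotes a null--homologous closed geodesic in $M_1$ of length $\ell<\varepsilon$.

\section{Lin presentations adapted to a geodesic}\label{sec:Lin}
The following is a relative version of the presentation of X.-S.~Lin \cite{Lin} that is used in \cite{NY}.

\begin{lemma}\label{lem:Lin}
There is a Seifert surface $S$ disjoint from $\gamma$, of genus $g$ say, such that the manifold $H$ obtained by cutting $E_K$ along $S$ is a handlebody and
\[
\pi_1(H\setminus\gamma)=\langle x_1,\dots,x_{2g},m\mid[x_1,m]=1\rangle .
\]
Here $m$ is a meridian and $x_1$ is a longitude of $\gamma$.
\end{lemma}
\begin{proof}
As $\gamma$ is null--homologous, some Seifert surface $S'$ misses it. Cut $E_K$ along $S'$ and remove a tubular neighbourhood of $\gamma$. A Heegaard splitting of the result which separates its two boundary components provides disjoint arcs whose exterior is a compression body, with the torus around $\gamma$ as negative boundary. Slide the ends of the arcs to the positive side of $S'$, and let $S$ be obtained from $S'$ by tubing along them. The insides of the tubes are $1$--handles attached to the compression body. Hence the exterior of $\gamma$ in $H$ is again a compression body with the same negative boundary.
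\end{proof}

Let $\alpha_i$ and $\beta_i$ be the two push--offs of a standard basis of $\pi_1(S)$. The group $\pi_1(E_K\setminus\gamma)$ is obtained from $\pi_1(H\setminus\gamma)$ by adding $\mu$ and the relations $\mu\alpha_i\mu^{-1}=\beta_i$. Moreover, already in $\pi_1(H\setminus\gamma)$,
\begin{equation}\label{eq:lambda}
\lambda=\prod_{i=1}^g[\alpha_{2i-1},\alpha_{2i}]=\prod_{i=1}^g[\beta_{2i-1},\beta_{2i}] .
\end{equation}
The cover $C_n$ is a union of copies $H_j$ of $H$, and $H_j$ contains a lift $\gamma_j$ of $\gamma$. A superscript $(j)$ refers to the $j$th copy. Consecutive copies are glued by the relations $\alpha_i^{(j+1)}=\beta_i^{(j)}$.

The restriction of $\rho_0$ to $\pi_1(S)$ is irreducible. Indeed, a reducible subgroup of a torsion--free Kleinian group is abelian, whereas the product of commutators \eqref{eq:lambda} has nontrivial holonomy.

\begin{lemma}\label{lem:glue}
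Let $n<\infty$. Remove some of the $\gamma_j$ from $C_n$, and cut along a nonempty set of lifts of $S$. Characters of the pieces which agree and are irreducible on each cutting surface come from a representation of the whole manifold. It is unique up to conjugation and multiplication by the sign character dual to $S$. Its group $H^1(\,\cdot\,;\Ad)$ consists of the families of classes on the pieces which agree on the cutting surfaces.
\end{lemma}
\begin{proof}
Irreducible representations with the same character are conjugate by a matrix which is unique up to sign. The first assertions follow from this and van Kampen's theorem. The last follows from the Mayer--Vietoris sequence, because $H^0(S;\Ad)=0$.
\end{proof}

\section{Equations for the characters of cyclic covers}\label{sec:equations}
\subsection{Near the holonomy}
Put $d=6g-3$, and let $v\in\C^d$ be a coordinate on $X(H)$ centred at the character of $\rho_0$. The words $\alpha_i,\beta_i$, with $m=1$, define restriction maps $\alpha^*,\beta^*\colon X(H)\to X(S)$ with $\alpha^*0=\beta^*0$. Let $I$ denote the trace of $\lambda$. By \eqref{eq:lambda} we have $I(\alpha^*v)=I(\beta^*v)=I(v)$.

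The product of commutators is a submersion at irreducible representations, and the trace is a submersion at noncentral matrices. So $I$ is part of a coordinate system $(I,p)$ on $X(S)$ near $\alpha^*0$. For $c$ near $-2$ we set
\[
F(v,v',c)=\bigl(I(v)-c,\ p(\alpha^*v')-p(\beta^*v)\bigr)\in\C^d .
\]
If $F(v,v',c)=0$ and $I(v')=c$, then $\alpha^*v'=\beta^*v$. Let $L$ be the linearization of $(v_j)\mapsto(F(v_j,v_{j+1},-2))$ at the zero sequence. For bounded sequences indexed by $\Z$ we write $\|v\|=\sup_j|v_j|$.

\begin{lemma}\label{lem:L}
The operator $L$ is invertible on bounded sequences. There are $0<q<1$ and $\kappa\ge1$ such that $L^{-1}$ has norm at most $\kappa$ for $\|\cdot\|$ and for each of the norms $\|v\|_k=\sup_jq^{|j-k|}|v_j|$, $k\in\Z$.
\end{lemma}
\begin{proof}
The operator $L$ is a convolution. A vector $u$ in the kernel of its symbol at $s$, where $|s|=1$, satisfies $dI(u)=0$ and $s\,d\alpha^*(u)=d\beta^*(u)$. By the Mayer--Vietoris sequence, the second equation says that $u$ comes from $H^1(E_K;\Ad\rho_0\otimes\C_{s^{\pm1}})$. Theorem~\ref{thm:vanishing} gives $u=0$. The inverse of the symbol is thus holomorphic near the unit circle, and its Fourier coefficients decay exponentially. Convolution with them is the required inverse.
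\end{proof}

Let $G$ be the difference between $F$ and the linear map that defines $L$. Choose $r>0$ and a disc $U$ about $-2$ so that, for $c\in U$,
\begin{itemize}
\item $G(\cdot,\cdot,c)$ is $q/2\kappa$--Lipschitz on $\{|v|,|v'|\le r\}$ for the maximum norm, and
\item $|G(0,0,c)|\le r/4\kappa$.
\end{itemize}
We take $r$ so small that for $|v|\le r$ the characters $\alpha^*v$ and $\beta^*v$ are irreducible, the translation length of $x_1$ is less than $3\ell/2$, and there are holomorphic representatives which send $\lambda$ to $Q_{I(v)}$, where
\[
Q_c=\begin{pmatrix}c&-1\\1&0\end{pmatrix}.
\]

\begin{lemma}\label{lem:outside}
Let $\Omega\subset\Z$ and $c\in U$, and let $z=(z_j)_{j\in\Omega}$ satisfy $\|z\|<r/4\kappa$. There is a unique sequence $v=v(\Omega,z,c)$ with $\|v\|\le r$ and
\[
(Lv)_j=z_j\quad(j\in\Omega),\qquad F(v_j,v_{j+1},c)=0\quad(j\notin\Omega).
\]
It is holomorphic in $(z,c)$ and $2\kappa$--Lipschitz in $z$. Its derivative is the unique bounded solution of the linearized equations. If $(\Omega,z)$ and $(\Omega',z')$ agree on $[k-R,k+R]$, then the two solutions for the same $c$ satisfy $|v_k-v'_k|\le4rq^R$.
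\end{lemma}
\begin{proof}
The equations say that $v=L^{-1}w$, where $w_j=z_j$ for $j\in\Omega$ and $w_j=-G(v_j,v_{j+1},c)$ otherwise. If $\|v\|\le r$ then $\|w\|\le r/\kappa$, and $v\mapsto L^{-1}w$ is a contraction with factor $1/2$. This proves everything but the last assertion. For that one, Lemma~\ref{lem:L} gives $\|v-v'\|_k\le\frac12\|v-v'\|_k+2rq^R$.
\end{proof}

By uniqueness, periodic data give periodic solutions.

\subsection{Inserting blocks}
Fix an integer $J\ge1$, to be chosen in Section~\ref{sec:homoclinic}. Consider the \emph{block}
\[
P=(H_{-J}\cup\dots\cup H_J)\setminus\gamma_0 .
\]
Its group is generated by $m$ and the $x_i^{(j)}$ with $|j|\le J$. The relators are $[x_1^{(0)},m]$ and
\begin{equation}\label{eq:relators}
\alpha_i^{(j+1)}\bigl(\beta_i^{(j)}\bigr)^{-1}\qquad(1\le i\le2g,\ -J\le j<J).
\end{equation}
We treat $P$ as one piece, since our representations may be reducible on the lifts of $S$ inside it.

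Put $\Omega=\{-J,\dots,J-1\}$. Let $\cY$ be the complex manifold of pairs $y=(z,\zeta)$ of the following kind. The first entry is a sequence $z=(z_j)_{j\in\Omega}$ with $\|z\|<r/4\kappa$. The second is a character of the free group on the $x_i^{(j)}$, $|j|\le J$, for which $x_1^{(0)}$ is loxodromic and whose restrictions to $H_{\pm J}$ satisfy $|v|<r$. Such a character is irreducible, and
\[
\dim\cY=2Jd+6g(2J+1)-3 .
\]
Choose local holomorphic representatives $\rho_\zeta$. For $\theta\in\C$, extend $\rho_\zeta$ by sending $m$ to the matrix $m(\theta)$ which commutes with $\rho_\zeta(x_1^{(0)})$ and acts on its expanding eigenline by $-e^{i\theta/2}$. We orient $m$ so that this corresponds to $\cL(m)=i\theta$. Note that
\[
m(2\pi)=m(6\pi)=\I .
\]
With $v=v(\Omega,z,c)$, let $f(y,c,\theta)$ be the list of the following quantities:
\begin{enumerate}
\item[(i)] $v_j$ for $|j|<J$;
\item[(ii)] $\zeta|_{H_J}-v_J$ and $\zeta|_{H_{-J}}-v_{-J}$;
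\item[(iii)] the logarithms of the images of the relators \eqref{eq:relators}.
\end{enumerate}
The entries $v_j$ with $|j|<J$ are only placeholders, and (i) serves to set them equal to zero. The map $f$ is defined locally, wherever the relators are close to $\I$. It has $(2J-1)d+2d+12gJ=\dim\cY$ components. We call a zero of $f$ \emph{nondegenerate} if $\partial_yf$ is invertible there. Neither the zeros nor their nondegeneracy depend on the choice of $\rho_\zeta$.

Now let $\Lambda\subset\Z$ be a nonempty $n$--periodic set whose distinct elements differ by at least $R>2J+1$. For an $n$--periodic family $\mathbf y=(y_a)_{a\in\Lambda}$ in $\cY$, place $z_a$ on $a+\Omega$, and let $v$ be the solution of Lemma~\ref{lem:outside} for the set $\Lambda+\Omega$. Forming (i)--(iii) around each $a$ gives a map
\[
f_\Lambda(\mathbf y,c,\theta)=(f_{\Lambda,a})_{a\in\Lambda/n\Z}.
\]
By Lemma~\ref{lem:outside} there is a constant $A$, independent of $n$, $\Lambda$ and $R$, such that
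\begin{equation}\label{eq:error}
|f_{\Lambda,a}(\mathbf y,c,\theta)-f(y_a,c,\theta)|\le Aq^R .
\end{equation}

\begin{lemma}\label{lem:dictionary}
A zero of $f_\Lambda$ determines a representation of $\pi_1(C_n\setminus\bigcup_{a\in\Lambda}\gamma_a)$, with the ambiguity of Lemma~\ref{lem:glue}. It has $\tr\lambda=c$. It restricts to $(\zeta_a,\theta)$ on the block around $a$ and to $v_j$ on each remaining $H_j$.

The kernel of $df_\Lambda$ at this zero is isomorphic to the space of classes in $H^1(\,\cdot\,;\Ad)$ along which the complex lengths of the meridians of all the $\gamma_a$ have the same derivative. This derivative is $i\dot\theta$, and the derivative of $\tr\lambda$ is $\dot c$.
\end{lemma}
\begin{proof}
By (iii) we have representations of the blocks. The first component of $F$ gives $I(v_j)=c$ for $j\notin\Lambda+\Omega$, in particular for $j=a+J$. By \eqref{eq:lambda} the longitude is a single element of $\pi_1(P)$, so (ii) gives $I(v_{a-J})=c$ as well. Hence adjacent pieces agree on $S$, and Lemma~\ref{lem:glue} applies. The same argument to first order maps the kernel to $H^1$.

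Conversely, a class as in the statement determines $\dot c$, $\dot\theta$, the $\dot\zeta_a$, and the $\dot v_j$ for $j$ at distance at least $J$ from $\Lambda$. By (i) the other $\dot v_j$ must be $0$, and then $\dot z$ must be the restriction of $L\dot v$. By Lemma~\ref{lem:outside}, $\dot v$ is the derivative of $v$ in the direction $(\dot z,\dot c)$. So the class has exactly one preimage in the kernel.
\end{proof}

We will also use the evident converse of the first part. Suppose that a representation sends the meridians of the $\gamma_a$ to the matrices $m(\theta)$ and has $\tr\lambda=c\in U$. Suppose also that its restrictions to the $H_j$ at distance at least $J$ from $\Lambda$ satisfy $|v_j|\le r$. Set the other $v_j$ equal to $0$, and let $z$ be the restriction of $Lv$. If the resulting $y_a$ lie in $\cY$, they form a zero of $f_\Lambda$. Here $z_a$ depends only on $v_{a\pm J}$, and hence only on $\zeta_a$.

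\section{A homoclinic orbit of the holonomy}\label{sec:homoclinic}
\subsection{Cone--manifolds in large covers}
The tube about $\gamma_0$ in $M_N$ is isometric to the tube about $\gamma$. So Theorem~\ref{thm:cone} applies to $(M_N,\gamma_0)$, with a set $\cD$ which does not depend on $N$. We denote the structures by $W_N(e)$ and $M_N(\theta)$. For $2\pi\le\theta\le6\pi$, let $\sigma_{N,\theta}$ be the lift to $\SL$ of the holonomy of $M_N(\theta)$ which is continuous in $\theta$ and equals $\rho_0$ at $\theta=2\pi$. It sends $m$ to $m(\theta)$, and $\tr\sigma_{N,\theta}(\lambda)=-2$.

\begin{lemma}\label{lem:decay}
The character of $\sigma_{N,\theta}$ on $H_j$ tends to that of $\rho_0$ as the distance from $j$ to $N\Z$ tends to infinity, uniformly in $N$ and $\theta$.
\end{lemma}
\begin{proof}
Take a sequence $(N_k,\theta_k,j_k)$ along which this distance tends to infinity. Use a fixed base point of $H$ in the copy $H_{j_k}$, and lift it to a fixed point $o\in\HH$. The ball about $o$ of some radius $R_k\to\infty$ misses all lifts of the tube about $\gamma_0$. Compose the map of Theorem~\ref{thm:cone}(4) with the developing map. We obtain a local diffeomorphism $D_k$ from this ball to $\HH$ whose derivative and inverse derivative have norm at most $3/2$. We normalize it by $D_k(o)=o$. Lifting geodesics shows that $D_k$ is $3/2$--bi-Lipschitz on the ball of radius $4R_k/9$.

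Let $\Gamma\subset\PSL$ be the holonomy group of $M_1$, and let $\Gamma'$ be its normal subgroup $\pi_1(M_\infty)$. For each $h\in\Gamma'$ and large $k$, the map $D_k$ intertwines $h$ with its holonomy in the cone--manifold. A subsequence of the $D_k$ therefore converges to a bi-Lipschitz homeomorphism of $\HH$ which conjugates $\Gamma'$ into $\PSL$. Its boundary map is quasiconformal, with a $\Gamma'$--invariant Beltrami differential $\nu$.

We claim that $\nu=0$. The argument is the standard one of Sullivan and McMullen, see \cite[Chapter 2]{McMullen}. If $\nu\ne0$, choose a Lebesgue point of $\nu$ at which $\nu\neq0$ and which is a conical limit point of the lattice $\Gamma$. Zooming in at this point gives elements $h_k\in\Gamma$ for which $h_k^*\nu$ converges weakly to a M\"obius image of a nonzero constant differential. As $\Gamma'$ is normal, the limit is $\Gamma'$--invariant. But the stabilizer of such a differential fixes a point of the sphere, and $\Gamma'$ does not.

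Hence the $\PSL$-characters on $H_{j_k}$ converge to that of $\rho_0$, which proves the lemma for $\PSL$-characters. This character has finitely many lifts to $X(H)$. Continuity in $\theta$, starting at $\theta=2\pi$, shows that the lift which is approached is the character of $\rho_0$.
\end{proof}

We now choose $J$. Embed $X(H)$ in an affine space by trace functions. Let $\mathcal B$ be the intersection of $X(H)$ with a closed Euclidean ball about the character of $\rho_0$, so small that $\mathcal B\subset\{|v|<r\}$. Take $\eta>0$ such that $\{|v|\le2\eta\}\subset\mathcal B$ and $\|L\|\eta<r/8\kappa$. By Lemma~\ref{lem:decay} we can fix $J$ so that the restrictions of $\sigma_{N,\theta}$ satisfy
\begin{equation}\label{eq:eta}
|v_j|\le\eta\qquad(J\le j\le N-J).
\end{equation}

In the rest of this section $c=-2$, and we drop it from the notation. We write $f_N$ for $f_{N\Z}$. By \eqref{eq:error}, $f_N\to f$ locally uniformly, together with all derivatives. For large $N$, the representation $\sigma_{N,\theta}$ gives a point $y_{N,\theta}\in\cY$ with $f_N(y_{N,\theta},\theta)=0$, which depends continuously on $\theta$.

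\begin{lemma}\label{lem:compact}
The points $y_{N,\theta}$, for $N$ large and $2\pi\le\theta\le6\pi$, lie in a compact subset of $\cY$.
\end{lemma}
\begin{proof}
Represent an element of $\pi_1(P)$ by a fixed loop outside the tube about $\gamma_0$. By Theorem~\ref{thm:cone}(4) its length in $M_N(\theta)$ is bounded, and so is its trace. By Theorem~\ref{thm:cone}(3), the translation length of $x_1^{(0)}$ is at least $2\ell/3$. Together with \eqref{eq:eta} this proves the lemma.
\end{proof}

\subsection{Nondegeneracy of the limit}
\begin{proposition}\label{prop:nondegenerate}
For every $t\in[2\pi,6\pi]$, the points $y_{N,t}$ converge as $N\to\infty$ to a nondegenerate zero $y(t)$ of $f(\cdot,t)$.
\end{proposition}
\begin{proof}
Call $t$ \emph{good} if the statement holds at $t$ and, in addition, the complex length $\cL_{N,t}(x_1)$ of $x_1=x_1^{(0)}$ in $M_N(t)$ converges as $N\to\infty$.

\smallskip
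\emph{Step 1: $2\pi$ is good.} Neither $y_{N,2\pi}$ nor $\cL_{N,2\pi}(x_1)$ depends on $N$. A vector in the kernel of $\partial_yf$ gives a class on $H_{-J}\cup\dots\cup H_J$, because $m(2\pi)=\I$ for all $\zeta$. Its restrictions to the $H_j$ with $|j|\le J$, together with the $\dot v_j$ for $|j|>J$, form a bounded sequence in the kernel of $L$. This sequence vanishes by Lemma~\ref{lem:L}. The Mayer--Vietoris sequence then gives $\dot\zeta=0$. With (i) we also get $\dot v=0$, and so $\dot z=0$.

\smallskip
\emph{Step 2: continuation.} Let $(y^*,t^*)$ be a nondegenerate zero of $f$. There are a ball about $y^*$ and a disc about $t^*$ with the following property. For $\theta$ in the disc and $N$ large, each of $f(\cdot,\theta)$ and $f_N(\cdot,\theta)$ has exactly one zero in the ball. These zeros are nondegenerate and holomorphic in $\theta$, and the second converges uniformly to the first.

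Suppose that some good $t$ lies in the disc and has $y(t)$ in the ball. For large $N$, the point $y_{N,t}$ is then the zero of $f_N(\cdot,t)$ in the ball. By continuity the same holds for $y_{N,\theta}$, for all $\theta\in[2\pi,6\pi]$ in the disc. The complex length of $x_1$ is continuous in $\theta$, and is determined modulo $2\pi i$ by $y_{N,\theta}$. So it converges uniformly too, and all these $\theta$ are good.

In particular the set of good values is open, and $y(t)$ and $\lim_N\cL_{N,t}(x_1)$ are continuous on it. It remains to show that $t^*$ is good if every $t\in[2\pi,t^*)$ is good.

\smallskip
\emph{Step 3: the limit lies on an analytic branch.} By Lemma~\ref{lem:compact}, $y(t)$ accumulates at some $y^*\in\cY$ as $t\nearrow t^*$. The analytic set $\{f=0\}$ has finitely many irreducible components at $(y^*,t^*)$. One of them contains a sequence of points $(y(t),t)$ tending to $(y^*,t^*)$. These points are nondegenerate, so the component is a curve on which $\theta$ is not constant. Parametrize it by an injective holomorphic map $h(w)$, defined on a small disc, with
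\[
h(0)=(y^*,t^*),\qquad\theta(h(w))=t^*+w^k .
\]
The function $\delta(w)=\det\partial_yf(h(w))$ is not identically zero, and we may assume that $\delta(w)\ne0$ for $w\ne0$. Nondegenerate zeros have unique continuations. Hence the path $(y(t),t)$ eventually runs along the image under $h$ of a ray, and $y(t)\to y^*$. By Step 2 it suffices to prove that $\delta(0)\ne0$.

Choose the holomorphic branch $l(y)$ of the complex length of $x_1$ near $y^*$ for which $l(y(t))=\lim_N\cL_{N,t}(x_1)$. For fixed $t<t^*$ close to $t^*$ and large $N$, we have $\cL_{N,t}(x_1)=l(y_{N,t})$, because the difference lies in $2\pi i\Z$ and tends to zero. On a neighbourhood $V$ of $(y^*,t^*)$, define a real class $e=e_1m+e_2x_1$ by
\[
i\theta e_1+l(y)e_2=2\pi i .
\]
It is continuous, it equals $(2\pi/t^*)m$ at the centre, and
\begin{equation}\label{eq:e2}
e_2=e_1\,\mathrm{Im}\,\theta/\mathrm{Re}\,l(y).
\end{equation}
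Shrink $V$ so that $e$ takes its values in an open disc $\Delta\subset\cD$ centred at $(2\pi/t^*)m$.

\smallskip
\emph{Step 4: discs of zeros of $f_N$.} Fix a small $\varrho>0$, and let $\omega$ be the embedded loop $h(\{|w|=\varrho\})$. It consists of nondegenerate zeros, and it passes through $(y(t_1),t_1)$, where $t_1=t^*-\varrho^k$. For large $N$, the implicit function theorem perturbs $\omega$ to an embedded loop $\omega_N$ of zeros of $f_N$ with the same $\theta$--coordinates. This loop passes through $(y_{N,t_1},t_1)$, and $\omega_N\to\omega$.

By Theorem~\ref{thm:cone}(1) and (2), the structures $W_N(e)$ with $e\in\Delta$ form a Riemann surface $\mathcal X_N$ homeomorphic to a disc. Their holonomies lift continuously to $\SL$, extending the lifts $\sigma_{N,t}$. Traces and complex lengths are holomorphic functions on $\mathcal X_N$.

By Lemma~\ref{lem:dictionary}, each point of $\omega_N$ gives a $\PSL$-character together with a complex length function, whose coefficient $e$ lies in $\Delta$. Consider the set of points of $\omega_N$ at which these data are those of $W_N(e)$. It is closed, it is open by Theorem~\ref{thm:cone}(2), and it contains $(y_{N,t_1},t_1)$. So it is all of $\omega_N$. By continuity the lifts to $\SL$ agree on the pieces. Thus $\omega_N$ is an embedded loop in $\mathcal X_N$, and it bounds a closed disc $\Delta_N\subset\mathcal X_N$.

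We claim that $\Delta_N$ consists of zeros of $f_N$ in $V$, provided that $\varrho$ is small and $N$ is large. On $\omega_N$ we have $|v_j|\le2\eta$ for $J\le j\le N-J$, by \eqref{eq:eta} at $t_1$ and the Lipschitz bound of Lemma~\ref{lem:outside}. So the restrictions to these $H_j$ lie in $\mathcal B$ on $\omega_N$, and by the maximum principle they lie in $\mathcal B$ on $\Delta_N$. Likewise $\theta=\cL(m)/i$ and the trace coordinates of $\zeta$ are close to their values at $(y^*,t^*)$ on $\omega_N$, and hence on $\Delta_N$. The claim now follows from the converse stated after Lemma~\ref{lem:dictionary}. By continuity, $\cL(x_1)=l(y)$ throughout $\Delta_N$.

\smallskip
\emph{Step 5: a winding number.} Consider on $V$ the continuous function
\[
\cJ_N=\det\begin{pmatrix}\partial_yf_N&\partial_\theta f_N\\ e_2\,\partial_yl& ie_1\end{pmatrix},
\]
and define $\cJ$ in the same way from $f$. At a point of $\Delta_N$, a vector in the kernel of this matrix gives a class which preserves $\tr\lambda$ and $\cL(e)$ to first order. Preserving the trace of the parabolic $\lambda$ to first order is equivalent to preserving all traces on the cusp. So the class is zero by Theorem~\ref{thm:cone}(2), and the vector is zero by Lemma~\ref{lem:dictionary}. Hence $\cJ_N$ has no zero on $\Delta_N$, and its winding number along $\omega_N$ is $0$.

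On the other hand, for $w\ne0$ we have
\[
\cJ(h(w))=\delta(w)\Bigl(ie_1+e_2\,\frac{(l\circ h)'(w)}{kw^{k-1}}\Bigr).
\]
By \eqref{eq:e2}, $e_2=O(|w|^k)$. The second factor therefore tends to $2\pi i/t^*\neq0$ as $w\to0$. For small $\varrho$, it follows that $\cJ$ has no zero on $\omega$, and that its winding number along $\omega$ is the order of $\delta$ at $0$. Since $\cJ_N\to\cJ$ and $\omega_N\to\omega$, this order is $0$. Thus $\delta(0)\ne0$.
\end{proof}

\begin{remark}
Since $m(6\pi)=\I$, the point $y(6\pi)$ defines a representation of the commutator subgroup $\pi_1(C_\infty)$ of the knot group. By Lemma~\ref{lem:outside}, its character on $H_j$ tends to that of $\rho_0$ as $j\to\pm\infty$. It differs from $\rho_0$, because the translation length of $\gamma_0$ is at least $2\ell$ by Theorem~\ref{thm:cone}(3). This is the homoclinic orbit of the introduction.
\end{remark}

\section{On the number of characters of $B_n$}\label{sec:main}
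Let $\nu_n(K)$ be the number of irreducible characters $\chi_\rho\in X(B_n)$ with $H^1(B_n;\Ad\rho)=0$.

\begin{theorem}\label{thm:main}
There is a universal constant $\varepsilon>0$ with the following property. Let $K$ be a hyperbolic knot in an integral homology sphere, whose complement contains a null--homologous closed geodesic of length less than $\varepsilon$. Then there are constants $1<a<b$ such that
\[
a^n\le\nu_n(K)\le b^n
\]
for all sufficiently large $n$. At most $bn$ of these characters lie in the image of $\hPhi$.
\end{theorem}

Rigid characters are isolated points, so both upper bounds follow from Lemma~\ref{lem:upper}. For the lower bound we first construct curves of characters of $C_n$, and then find on each curve a point at which $\mu_n$ is trivial.

In this section $\theta=6\pi$, and we drop it from the notation. Zeros of $f_\Lambda$ are then representations of $\pi_1(C_n)$. Put $y^*=y(6\pi)$.

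\begin{lemma}\label{lem:shadow}
For every sufficiently small closed ball $V$ about $y^*$, there are a disc $U'\subset U$ about $-2$ and a number $R_0$ with the following property. Let $\Lambda$ be nonempty, $n$--periodic and $R$--separated with $R\ge R_0$. For $c\in U'$, the map $f_\Lambda(\cdot,c)$ has a unique zero with all $y_a\in V$. This zero is holomorphic in $c$, and $\partial_{\mathbf y}f_\Lambda$ is invertible there.
\end{lemma}
\begin{proof}
The matrix $E=\partial_yf(y^*,-2)$ is invertible by Proposition~\ref{prop:nondegenerate}. Choose $V$, and then $U'$, so that $y\mapsto y-E^{-1}f(y,c)$ is $1/4$--Lipschitz on $V$ and maps $V$ into the concentric ball of half the radius. Give the product of copies of $V$ the maximum norm. By \eqref{eq:error}, and the Cauchy estimate on a slightly larger ball, the difference between $f_\Lambda$ and $(f(y_a,c))_a$ is $O(q^R)$ in the $C^1$ sense. This is uniform in the number of factors. Hence $\mathbf y\mapsto(y_a-E^{-1}f_{\Lambda,a}(\mathbf y,c))_a$ is a contraction of the product when $R$ is large.
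\end{proof}

Fix such a ball $V$, so small that $x_1^{(0)}$ has translation length greater than $3\ell/2$ on it. We may also assume that the representatives $\rho_\zeta$ on $V$ send $\lambda$, written as a word in the $x_i^{(J)}$, to a matrix of the form $Q_c$.

\begin{proposition}\label{prop:close}
There are $R\ge R_0$ and $n_0$ such that the following holds for every $n\ge n_0$ and every nonempty $n$--periodic $R$--separated set $\Lambda$. For some $c\in U'$, the zero in Lemma~\ref{lem:shadow} gives a rigid irreducible character of $B_n$.
\end{proposition}
\begin{proof}
Our representatives send $\lambda$ to $Q_c$ on every piece. At the $j$th cutting surface, the two adjacent representatives are conjugate by a matrix $g_j(c)\in\SL$, which can be chosen holomorphically in $c$. With these choices the glued representation $\rho_c$ satisfies
\[
\rho_c(\lambda)=Q_c,\qquad\rho_c(\mu_n)=\prod_jg_j(c).
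\]
The restrictions to the cutting surfaces range over a compact set of irreducible representations, and conjugation acts properly on irreducible representations. Hence the $g_j(c)$ are bounded, independently of $j$, $n$ and $\Lambda$.

By \eqref{eq:lambda}, $g_j(c)$ commutes with $Q_c$. We can therefore write
\[
g_j(c)=\varphi_j(c)\,\I+\psi_j(c)\bigl(Q_c-\tfrac c2\,\I\bigr)
\]
with uniformly bounded holomorphic coefficients. Substitute $c=-2\cosh w$. On the eigenline of $Q_c$ with eigenvalue $-e^w$, the matrix $g_j(c)$ acts by $\varphi_j-\psi_j\sinh w$. At $w=0$ this number is $\pm1$, and we choose the sign of $g_j$ so that it is $1$. On a fixed disc about $0$ we then have
\[
\varphi_j-\psi_j\sinh w=\exp u_j(w),\qquad u_j(0)=0,\quad|u_j|\le1 .
\]
Thus $\rho_c(\mu_n)$ acts on this eigenline by $\exp u_\Lambda(w)$, where $u_\Lambda=\sum_ju_j$.

Apply the same construction to the constant sequence $v(\emptyset,c)$. It gives a single matrix $g(c)$, with coefficients $\varphi,\psi$, and a function $u(w)$. The matrix $g(-2)$ is conjugate to $\pm\rho_0(\mu)$, which is not central. Hence
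\[
u'(0)=-\psi(-2)\ne0 .
\]
By the last assertion of Lemma~\ref{lem:outside}, $u_j$ tends uniformly to $u$ as the distance from $j$ to $\Lambda$ tends to infinity. The proportion of indices within distance $\sqrt R$ of $\Lambda$ tends to zero as $R\to\infty$. Therefore $u_\Lambda/n\to u$ as $R\to\infty$, uniformly in $w$, $n$ and $\Lambda$.

Fix $R$ large. By the Cauchy estimates there is a disc about $0$, independent of $n$ and $\Lambda$, on which $u_\Lambda/n$ is univalent, and whose image contains a fixed disc about $u_\Lambda(0)/n=0$. For large $n$ there is consequently a small $w_0$ with
\[
u_\Lambda(w_0)=2\pi i,\qquad u_\Lambda'(w_0)\ne0 .
\]
Clearly $w_0\ne0$. So for $c_0=-2\cosh w_0$, the matrix $Q_{c_0}$ has distinct eigenvalues. The matrix $\rho_{c_0}(\mu_n)$ commutes with it and has the eigenvalue $1$, and hence equals $\I$. Thus $\rho_{c_0}$ is a representation of $\pi_1(B_n)$. It is irreducible because it is so on a lift of $S$.

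It remains to prove rigidity. Classes on $C_n$ have $\dot\theta=0$. So by Lemmas~\ref{lem:dictionary} and \ref{lem:shadow}, the space $H^1(C_n;\Ad\rho_{c_0})$ is spanned by the class of the cocycle tangent to the family $\rho_c$. This cocycle is not zero on $\mu_n$, because $u'_\Lambda(w_0)\neq0$. Coboundaries vanish on $\mu_n$, and so do cocycles pulled back from $\pi_1(B_n)$. Since the pull--back is injective on $H^1$, we conclude that $H^1(B_n;\Ad\rho_{c_0})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an integer $R$ as in Proposition~\ref{prop:close}, and put
\[
\Lambda_0=\{0,R,2R,\dots,(\lfloor n/R\rfloor-1)R\}.
\]
Each nonempty subset of $\Lambda_0$, extended with period $n$, is an $R$--separated set $\Lambda$. For large $n$ it gives a rigid irreducible character $\chi_\Lambda$ of $B_n$. For $j\in\Lambda_0$, the translation length of $\gamma_j$ at $\chi_\Lambda$ is greater than $3\ell/2$ if $j\in\Lambda$. Otherwise it is less than $3\ell/2$, because $|v_j|\le r$. The characters $\chi_\Lambda$ are therefore distinct, and
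\[
\nu_n(K)\ge2^{\lfloor n/R\rfloor}-1 .\qedhere
\]
\end{proof}

\section{Applications}
We first show that the homological hypothesis is automatic for geodesics that are short compared with the genus.

\begin{lemma}\label{lem:genus}
For each $g$ there is $\varepsilon_g>0$ such that, in the complement of a hyperbolic knot of genus at most $g$, every closed geodesic shorter than $\varepsilon_g$ is null--homologous.
\end{lemma}
\begin{proof}
Let $\gamma$ have linking number $k$ with the knot and an embedded tube of radius $s$. Take an ideal triangulation of a minimal genus Seifert surface and straighten it. This gives a properly homotopic surface of area at most $(4g-2)\pi$.

In cylindrical coordinates $(r,\phi,z)$ on the tube, consider the closed form $\xi(r)\sinh r\,dr\wedge d\phi$. Here $0\le\xi\le1$ is a cut--off function, equal to $1$ near $0$ and supported in $[0,s)$. This form has norm at most $1$, and its integral over the surface is $\pm2\pi k\int\xi(r)\sinh r\,dr$. Letting $\xi$ tend to $1$ gives
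\[
|k|(\cosh s-1)\le2g-1 .
\]
The radius of a Margulis tube tends to infinity as the length of its core tends to zero \cite{Meyerhoff}. So $k=0$ when $\gamma$ is short enough.
\end{proof}

\begin{corollary}\label{cor:finite}
For any $g$ and $V$, the conclusion of Theorem~\ref{thm:main} holds for all but finitely many hyperbolic knots in $S^3$ of genus at most $g$ and volume at most $V$. In particular it holds for all but finitely many hyperbolic knots of canonical genus at most $g$, and for all but finitely many hyperbolic alternating knots of genus $g$.
\end{corollary}
\begin{proof}
By the theorem of J\o rgensen and Thurston \cite[Chapters 5 and 6]{Thurston}, only finitely many hyperbolic manifolds of volume at most $V$ have no closed geodesic shorter than $\min(\varepsilon,\varepsilon_g)$. Knots are determined by their complements \cite{GL}, so the first statement follows from Lemma~\ref{lem:genus}. The canonical genus bounds the genus, and it also bounds the volume \cite{Brittenham}. For alternating knots it equals the genus, by the theorem of Crowell and Murasugi.
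\end{proof}

\noindent{\bf Example.} The pretzel knots of type $(-p,2p-1,2p+1)$, with $p\ge3$ odd, form an infinite family of hyperbolic knots with canonical genus one and trivial Alexander polynomial. By Fox's formula, all their covers $B_n$ are homology spheres. For $n=2$ the map $\hPhi$ is onto \cite[Section 7]{NY}. Nevertheless, for all but finitely many $p$, the manifolds $B_n$ have exponentially many rigid irreducible characters outside the image of $\hPhi$.

\medskip
The next statement uses the fact that $\varepsilon$ is universal.

\begin{corollary}\label{cor:twist}
There is a universal constant $k_0$ with the following property. Let $K\cup O$ be a hyperbolic link in $S^3$, where $O$ is unknotted and has linking number zero with $K$. Let $K_k$ be obtained from $K$ by $k$ full twists along $O$. Then for all but at most $k_0$ integers $k$, the knot $K_k$ is hyperbolic and satisfies the conclusion of Theorem~\ref{thm:main}.
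\end{corollary}
\begin{proof}
The complement of $K_k$ is a Dehn filling of the cusp of $O$. Its core is null--homologous, since the linking number is zero. By \cite{HK} there is a universal $L_0$ such that every slope of normalized length greater than $L_0$ gives a hyperbolic filling whose core is a geodesic shorter than $\varepsilon$. Any two of the remaining slopes intersect at most $L_0^2$ times, so their number is bounded in terms of $L_0$.
\end{proof}

Finally, the cone deformation gives an obstruction to the surjectivity of $\hPhi$ for each fixed $n$, including the trace--free case $n=2$.

\begin{proposition}
Suppose that $B_n$ is hyperbolic and that $\hPhi$ is onto. Then every closed geodesic $\gamma$ in $B_n$ of length $\ell<\varepsilon$ is freely homotopic to $\tau(\gamma)$ or to its reverse.
\end{proposition}
\begin{proof}
Suppose not. By Mostow rigidity, $\tau(\gamma)$ is homotopic to a geodesic $\gamma'\neq\gamma$ of length $\ell$. It lies outside the Margulis tube of $\gamma$. Apply Theorem~\ref{thm:cone} to $(B_n,\gamma)$, and lift the holonomy continuously to $\SL$. At the angle $6\pi$ we obtain a representation of $\pi_1(B_n)$. Its translation length is at least $2\ell$ on $\gamma$ and at most $3\ell/2$ on $\gamma'$. So its character is not fixed by $\tau$, and does not lie in the image of $\hPhi$.
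\end{proof}

\end{document}
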